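\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\g}{\mathfrak g}
\newcommand{\bO}{\mathbb O}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

\title[Tasaka's conjecture and the Broadhurst--Kreimer bound]
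{Tasaka's injectivity conjecture and the Broadhurst--Kreimer upper bound for multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11F67, 16S37}
\keywords{Multiple zeta value, Period polynomial, Koszul algebra, Steinberg module}

\begin{document}

\begin{abstract}
The Broadhurst--Kreimer conjecture predicts the number of multiple zeta values of each weight and depth. In connection with its totally odd part, Tasaka defined explicit linear maps from period polynomials and conjectured that they are isomorphisms. We prove that their injectivity alone, even up to a kernel of density zero, implies the Broadhurst--Kreimer upper bound in all weights and depths, as well as the Koszul property of the period polynomial relations. We prove the injectivity unconditionally in depth four, and we show that Tasaka's conjecture is equivalent to Brown's rank conjecture together with the Koszul property. The upper bound in arbitrary depth remains conditional.
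\end{abstract}

\maketitle

\section{Introduction}

Cusp forms for $\mathrm{SL}_2(\Z)$ produce relations among double zeta values, and they are expected to govern the whole depth filtration on multiple zeta values. Let $\cA=\bigoplus_N\cA_N$ be the algebra of motivic multiple zeta values modulo $\zeta(2)$, graded by the weight. Let $D_r\cA$ be the span of the values of depth at most $r$. Put
\[
\bO=\frac{s^3}{1-s^2},\qquad \bS=\frac{s^{12}}{(1-s^4)(1-s^6)},
\]
and define integers $b_{N,r}$ and $c_{N,r}$ by
\[
\sum b_{N,r}s^Nt^r=\frac1{1-\bO t+\bS t^2-\bS t^4},\qquad
\sum c_{N,r}s^Nt^r=\frac1{1-\bO t+\bS t^2}.
\]
Brown attached a square matrix $C_{N,r}$ to the totally odd multiple zeta values of weight $N$ and depth $r$. It is recalled in Subsection \ref{matrices}.

\begin{conjecture}[Broadhurst--Kreimer \cite{BK}, Brown \cite{B21}]\label{BKconj}
For all $N$ and $r$,
\[
\mathrm{(a)}\quad \dim\Gr^D_r\cA_N=b_{N,r},\qquad\qquad
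\mathrm{(b)}\quad \rank C_{N,r}=c_{N,r}.
\]
\end{conjecture}

This paper concerns the resulting upper bounds
\begin{equation}\label{bounds}
\dim D_r\cA_N\le\sum_{j\le r}b_{N,j},\qquad \rank C_{N,r}\le c_{N,r}.
\end{equation}
The relations that should account for them are known. What is missing is their independence.

Let $V=x^2\Q[x^2]$. We identify $M_r=V^{\otimes r}$ with the span of the monomials in $x_1,\dots,x_r$ whose exponents are all positive and even. A monomial of degree $d$ in $M_r$ has \emph{depth} $r$ and \emph{weight} $d+r$. For any polynomial $f(x_1,\dots,x_r)$, let $[f]\in M_r$ be obtained by deleting all the other monomials. Let $S\subset M_2$ be the space of solutions of
\begin{equation}\label{period}
P(x_1,x_2)+P(x_2-x_1,x_1)-P(x_2-x_1,x_2)=0.
\end{equation}
Define $E\colon M_r\to M_r$ by
\[
Ef=f+\sum_{i=1}^{r-1}\bigl[f(x_{i+1}-x_i,x_1,\dots,\widehat{x}_{i+1},\dots,x_r)-f(x_{i+1}-x_i,x_1,\dots,\widehat{x}_{i},\dots,x_r)\bigr].
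\]
For $r\ge2$, Tasaka \cite{T} showed that $E-1$ restricts to a map
\[
\tau_r\colon S\otimes M_{r-2}\longrightarrow\ker(E|M_r).
\]

\begin{conjecture}[Tasaka \cite{T}; see also \cite{DMNW}]\label{Tconj}
The map $\tau_r$ is bijective for every $r\ge2$.
\end{conjecture}

Let $A$ be the quotient of the tensor algebra $T(V)$ by the ideal generated by $S$. Let $\mu(N)$ and $\kappa(N)$ be the dimensions of the parts of weight at most $N$ of $\bigoplus_rM_r$ and of $\bigoplus_r\ker\tau_r$, respectively. Our main result uses only the injectivity in Conjecture \ref{Tconj}, and only in an approximate form.

\begin{theorem}\label{main}
\begin{itemize}
\item[(1)] If $\tau_j$ is injective for $2\le j\le r$, then \eqref{bounds} holds for this $r$ and all $N$.
\item[(2)] If $\liminf_{N\to\infty}\kappa(N)/\mu(N)=0$, then $A$ is a Koszul algebra of global dimension two, and \eqref{bounds} holds for all $r$ and $N$.
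\end{itemize}
\end{theorem}

We also prove two unconditional statements.

\begin{theorem}\label{four}
The map $\tau_4$ is injective, and so are $\tau_2$ and $\tau_3$.
\end{theorem}

\begin{theorem}\label{equiv}
Conjecture \ref{Tconj} holds if and only if $A$ is Koszul and Conjecture \ref{BKconj} \textup{(b)} holds.
\end{theorem}

These results fall short of an unconditional proof of \eqref{bounds} in all depths. We have not been able to verify the hypothesis of Theorem \ref{main} (2), nor that of (1) for $r\ge5$.

The bijectivity of $\tau_2$ is a theorem of Baumard and Schneps \cite{BS}. The injectivity of $\tau_3$ follows from it and from Goncharov's work in depth three \cite{G}, so the new case of Theorem \ref{four} is $r=4$. An argument for injectivity in general was proposed in \cite{T}, but it is incomplete; see \cite{DMNW}. The papers \cite{T} and \cite{DMNW} use the maps $\tau_r$ to bound $\rank C_{N,r}$ for $r=3,4$. From depth five on, \cite{DMNW} uses the full Conjecture \ref{Tconj}, and Li \cite{Li} deduced Conjecture \ref{BKconj} (b) from it. Theorem \ref{equiv} supplies a converse. The relevance of the Koszul property of $A$ was recognized by Carr, Gangl and Schneps \cite{CGS}, in the language of distributive lattices, and by Enriquez and Lochak \cite{EL}. Our final dimension count is close to that of \cite{CGS}.

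The proof of Theorem \ref{main} rests on the fact that $A$ is an enveloping algebra. Tasaka's maps form a differential in the Koszul complex of one particular $A$-module, and the coproduct transports any syzygy among the period polynomial relations to every nonzero module. This is in the spirit of Strebel's method \cite{Str} of lifting injectivity from a quotient of a group ring. In Tasaka's module the transported syzygy acts by differential operators, which forces a kernel of positive density.

Section \ref{quad} introduces the Koszul complex and treats it in depth at most four. Section \ref{crit} contains the transport of syzygies, and Section \ref{rep} studies Tasaka's module. The three theorems are proved in Section \ref{proofs}. The appendix gives an elementary proof of the result of Goncharov that we use.

\subsection*{Notation}
Vector spaces and tensor products are over $\Q$. Apart from $\cA_N$, a single subscript on a bigraded space denotes the depth, and the subscript $\le N$ denotes the part of weight at most $N$. \emph{Homogeneous} refers to both gradings. The symbol $\vee$ denotes a graded dual or a transposed map. We abbreviate Poincar\'e--Birkhoff--Witt to PBW.

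\section{The quadratic algebra of period polynomials}\label{quad}

\subsection{The Koszul complex}
Exchanging $x_1$ and $x_2$ in \eqref{period} shows that every $P\in S$ is antisymmetric. Thus $S$ is the space of restricted even period polynomials, and its generating series by weight is $\bS$ by the Eichler--Shimura isomorphism \cite{KZ}. The generating series of $V$ is $\bO$.

Let $L\subset T(V)$ be the free Lie algebra on $V$. By antisymmetry $S\subset L_2$, so $A$ is the enveloping algebra of the bigraded Lie algebra $\g=L/(S)$.

\begin{definition}
For a left $A$-module $Q$, define $J_Q\colon S\otimes Q\to V\otimes Q$ by
\[
J_Q(P\otimes q)=\sum_i\phi_i\otimes\psi_iq,\qquad P=\sum_i\phi_i\otimes\psi_i .
\]
\end{definition}

The map $J_A$ is right $A$-linear, and $J_Q=J_A\otimes_AQ$. By the definition of $A$, the sequence
\begin{equation}\label{koszul}
S\otimes A\xrightarrow{\ J_A\ }V\otimes A\longrightarrow A\longrightarrow\Q\longrightarrow0
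\end{equation}
is exact. Writing $H$ for the Hilbert series in weight and depth, we obtain
\begin{equation}\label{hilb}
(1-\bO t+\bS t^2)H_A=1+H_{\ker J_A}.
\end{equation}
If $J_A$ is injective, then \eqref{koszul} is a linear free resolution, so $A$ is Koszul of global dimension two. The relations are then \emph{strongly free} in the sense of Anick \cite{An}.

The kernel of $J_A$ is zero in depth two. In depth three it is the intersection in the following proposition, which is proved in the appendix.

\begin{proposition}[Goncharov \cite{G}]\label{three}
We have $(S\otimes V)\cap(V\otimes S)=0$.
\end{proposition}

The higher terms of the Koszul complex of $A$ therefore vanish. Hence $A$ is Koszul if and only if $J_A$ is injective.

\subsection{Depth four}
For a lattice $\Lambda$, let $\St(\Lambda)$ be the rational Steinberg module. It is generated by the apartment classes $[v_1,\dots,v_n]$ of the bases of $\Lambda$ \cite{AR}. These classes are alternating and are unchanged under $v_i\mapsto-v_i$. In rank two, one obtains Manin's presentation by adding the relations $[v_1,v_2]+[v_2,v_3]+[v_3,v_1]=0$ for $v_1+v_2+v_3=0$.

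Put $\Gamma=\GL_4(\Z)$ and
\[
B_k=\bigoplus_{\Z^4=\Lambda_1\oplus\dots\oplus\Lambda_k}\St(\Lambda_1)\otimes\dots\otimes\St(\Lambda_k),
\]
where the sum is over ordered decompositions into nonzero summands. The bar differential $B_k\to B_{k-1}$ is the alternating sum of the maps that concatenate two adjacent apartment classes. We quote two results.

\begin{itemize}
\item[(R)] The sequence $B_4\to B_3\to B_2\to B_1\to0$ is exact. This follows from Rognes' connectivity conjecture for $\Z$ in ranks at most four, which is known. See \cite[Section 1, Propositions 2.12 and 3.2]{BMP} and the work of Miller, Patzt, Wilson and others cited there.
\item[(H)] For even $k>0$, we have $\mathrm H^5(\Gamma,\Sym^k(\Q^4)\otimes\det)=0$. This is part of the main theorem of Horozov \cite{H}.
\end{itemize}

\begin{proposition}\label{Afour}
The map $J_A$ is injective in depth at most four.
\end{proposition}

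\begin{proof}
Only depth four remains. Put $R_i=V^{\otimes(i-1)}\otimes S\otimes V^{\otimes(3-i)}$ for $i=1,2,3$. The kernel in question is $(R_1\cap(R_2+R_3))/(R_1\cap R_3)$. Let $f_i\in R_i$ be homogeneous of the same even degree $k>0$, with $f_1-f_2+f_3=0$. We must show that $f_1\in R_3$.

Let $\widetilde V=\Q[x^2]$, let $\widetilde S\subset\widetilde V^{\otimes2}$ be the space of solutions of \eqref{period}, and define $\widetilde R_i\subset\widetilde V^{\otimes4}$ as above. Regard $x_1,\dots,x_4$ as the standard basis of $\Z^4$, and put $\cP=\Sym^k(\Q^4)$.

The part of $B_j$ belonging to a given sequence of ranks is generated, as a $\Gamma$-module, by the tensor product of the apartment classes of consecutive blocks of $x_1,\dots,x_4$. We identify an equivariant map to $\cP$ with its values on these generators. By Frobenius reciprocity and Manin's presentation, $\Hom_\Gamma(B_3,\cP)$ is the degree $k$ part of $\widetilde R_1\oplus\widetilde R_2\oplus\widetilde R_3$. The relation $f_1-f_2+f_3=0$ says that the map $(f_1,f_2,f_3)$ vanishes on the image of $B_4$. By (R), it factors through $Z=\ker(B_2\to\St(\Z^4))$.

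The obstruction to extending it from $Z$ to $B_2$ lies in
\[
\Ext^1_{\Q\Gamma}(\St(\Z^4),\cP)\cong \mathrm H_1(\Gamma,\St(\Z^4)\otimes\cP^\vee)^\vee\cong \mathrm H^5(\Gamma,\cP^\vee\otimes\det)^\vee .
\]
The second isomorphism is Borel--Serre duality \cite{BoSe}; the virtual cohomological dimension is six and the orientation character is $\det$. The inverse transpose automorphism of $\Gamma$ exchanges $\cP$ and $\cP^\vee$, so this group vanishes by (H).

The components of an extension for the ranks $(3,1)$ and $(2,2)$ lie in $\widetilde R_1\cap\widetilde R_2$ and $\widetilde R_1\cap\widetilde R_3$, respectively. Evaluating on $[x_1,x_2]\otimes[x_3]\otimes[x_4]$ gives
\[
f_1\in(\widetilde R_1\cap\widetilde R_2)+(\widetilde R_1\cap\widetilde R_3).
\]
Let $\pi\colon\widetilde V\to V$ delete the constant term. For $P\in\widetilde S$ we have
\[
\pi^{\otimes2}P=P-\bigl(P(x_1,0)-P(x_2,0)\bigr),
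\]
and the term in parentheses satisfies \eqref{period}. Hence $\pi^{\otimes4}\widetilde R_i\subset R_i$, and $f_1\in(R_1\cap R_2)+(R_1\cap R_3)$. The first summand is zero by Proposition \ref{three}.
\end{proof}

\section{Transport of syzygies}\label{crit}

Let $Q$ be a left $A$-module. For $z=\sum P_j\otimes u_j\in S\otimes A$ and $q\in Q$, put $zq=\sum P_j\otimes u_jq$. If $J_A(z)=0$, then $J_Q(zq)=0$. It may happen, however, that $zq=0$ for every $q$. The following proposition removes this difficulty without any faithfulness assumption.

\begin{proposition}\label{transport}
Suppose that $J_A$ is not injective on $S\otimes A_n$. Let $Q$ be an $A$-module, and let $Q'\subset Q$ be a nonzero subspace. Then there is a homogeneous $z'\in S\otimes A_j$, with $j\le n$, such that
\[
0\ne z'Q'\subset\ker J_Q .
\]
\end{proposition}

\begin{proof}
Take a nonzero homogeneous $z\in S\otimes A_n$ with $J_A(z)=0$. Fix a homogeneous basis $\mathcal B$ of $A$, let $\Delta$ be the coproduct of $A$, and write
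\[
(1\otimes\Delta)z=\sum_{b\in\mathcal B}z_b\otimes b,\qquad z_b\in S\otimes A .
\]
Each $z_b$ is homogeneous and lies in some $S\otimes A_j$ with $j\le n$. If $b$ has depth $n$, then $z_b=P_b\otimes1$, where $z=\sum P_b\otimes b$. Some $P_b$ is nonzero, so there are elements $b$ with $z_bQ'\neq0$. Choose one of minimal depth and call it $b_0$.

Let $A$ act on $Q\otimes A$ through $\Delta$. For $q\in Q'$, the element
\[
z(q\otimes1)=\sum_bz_bq\otimes b
\]
is killed by $J_{Q\otimes A}$. Since $V$ consists of primitive elements, $J_{Q\otimes A}=J_Q\otimes1+J'$, where $J'$ raises the depth of the factor $A$ by one. By the choice of $b_0$, the operator $J'$ contributes nothing to the coefficient of $b_0$. That coefficient is therefore $J_Q(z_{b_0}q)$, and it vanishes. We take $z'=z_{b_0}$.
\end{proof}

\section{Tasaka's maps as a Koszul differential}\label{rep}

\subsection{The module}\label{matrices}
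Let $\widehat M=\bigoplus_{r\ge0}\Q[x_1,\dots,x_r]$ be the tensor algebra of $\Q[x]$. For $\phi\in V$, let $\partial_\phi$ be the derivation of $\widehat M$ determined by
\[
\partial_\phi g=\phi(x_2-x_1)\bigl(g(x_1)-g(x_2)\bigr),\qquad g\in\Q[x].
\]
Put $X_\phi m=\phi\otimes m+\partial_\phi m$. This is the linearized Ihara action of $\phi$ on $m$ in the polynomial notation of \cite{B21} and \cite{T}.

\begin{lemma}\label{module}
For $P=\sum\phi_i\otimes\psi_i\in S$, we have $\sum X_{\phi_i}X_{\psi_i}=0$.
\end{lemma}

\begin{proof}
By antisymmetry the operator equals $\frac12\sum[X_{\phi_i},X_{\psi_i}]$. It is thus the sum of the derivation $\sum\partial_{\phi_i}\partial_{\psi_i}$ and of left multiplication by its value at $1$. That value is the left-hand side of \eqref{period}, which is zero. For $g\in\Q[x]$, put $a=x_2-x_1$, $b=x_3-x_2$ and $c=x_3-x_1$. Using $P(a,b)=-P(b,a)$, we find
\[
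\sum_i\partial_{\phi_i}\partial_{\psi_i}g=\bigl(g(x_1)-g(x_3)\bigr)\bigl(P(a,c)+P(b,a)-P(b,c)\bigr).
\]
This vanishes by \eqref{period}, because $b=c-a$.
\end{proof}

Consider the two-sided ideal of $\widehat M$ generated by the depth one elements $x^0$ and $x^n$, $n$ odd. It is stable under $\partial_\phi$, since $\partial_\phi x^0=0$ and $\partial_\phi x^n$ has odd degree. The quotient is $M=\bigoplus M_r=T(V)$, with quotient map $[\,\cdot\,]$. By Lemma \ref{module}, the operators $X_\phi$ make $M$ a bigraded $A$-module.

Brown's matrix $C_{N,r}$ is the matrix, in the monomial basis, of the weight $N$ part of
\[
V^{\otimes r}\longrightarrow M_r,\qquad\phi_1\otimes\dots\otimes\phi_r\longmapsto X_{\phi_1}\cdots X_{\phi_r}1 .
\]
Its rank is thus the dimension of the submodule $A\cdot1$ in weight $N$ and depth $r$.

\begin{lemma}\label{identify}
The map $E$ is the action map $V\otimes M_{r-1}\to M_r$, and $\tau_r=-J_M$ on $S\otimes M_{r-2}$.
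\end{lemma}

\begin{proof}
The first assertion is immediate from the definitions. For $P=\sum\phi_i\otimes\psi_i\in S$, equation \eqref{period} says that $\sum\partial_{\phi_i}\psi_i=-P$. Together with antisymmetry, this gives
\[
(E-1)(P\otimes m)=\sum_i\partial_{\phi_i}(\psi_i\otimes m)
=-P\otimes m-\sum_i\phi_i\otimes\partial_{\psi_i}m=-J_M(P\otimes m).\qedhere
\]
\end{proof}

\subsection{The PBW filtration}
We now regard $M$ as the enveloping algebra of $L$. For $\psi\in V$ the polynomial $\partial_\phi\psi$ is antisymmetric, so $\partial_\phi$ preserves $L$. Taking commutators, we see that each $\xi\in\g$ acts on $M$ by
\begin{equation}\label{affine}
m\longmapsto\gamma(\xi)\otimes m+\partial_\xi m,
\end{equation}
where $\gamma(\xi)=\xi\cdot1\in L$ and $\partial_\xi$ is a derivation preserving $L$.

Put $\mathfrak k=\ker\gamma$. Choose a bigraded complement $G$ of $\gamma(\g)$ in $L$, and let $W\subset M$ be the image of $\Sym(G)$ under symmetrization.

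\begin{lemma}\label{free}
The $A$-linear map $p\colon A\otimes W\to M$, $u\otimes w\mapsto u\cdot w$, is surjective.
\begin{itemize}
\item[(1)] If $\mathfrak k=0$, then $p$ is bijective.
\item[(2)] In any case, $\ker p$ is zero in depth at most two and equals $\mathfrak k_3\otimes1$ in depth three.
\end{itemize}
\end{lemma}

\begin{proof}
Give $A$, $W$ and $M$ their PBW filtrations, which are finite in each bidegree. In \eqref{affine}, the derivation $\partial_\xi$ preserves the filtration. Hence the graded map associated with $p$ is the homomorphism
\[
\Sym(\g\oplus G)\longrightarrow\Sym(L)
\]
induced by $\gamma$ and by the inclusion of $G$. It is surjective, and its kernel is the ideal generated by $\mathfrak k$. So $p$ is surjective, and $\ker p$ has the same Hilbert series as this ideal. This proves (1).

Clearly $\mathfrak k_1=0$. The theorem of Baumard and Schneps \cite{BS} states that $\ker(E|M_2)=S$, so $\mathfrak k_2=0$ as well. Since $\mathfrak k_3\otimes1\subset\ker p$, comparing dimensions proves (2).
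\end{proof}

\subsection{A density estimate}

\begin{lemma}\label{density}
Let $u\in A$ be homogeneous with $uM\ne0$. There are integers $k,e\ge0$ such that
\[
\dim(uM)_{\le N+e}\ge2^{-k}\mu(N)\qquad\text{for all }N .
\]
\end{lemma}

\begin{proof}
By \eqref{affine}, the elements of $\g$ act by coderivations of the enveloping algebra $M$. Their transposes are derivations of the shuffle algebra $M^\vee$, which is an integral domain. Thus $u^\vee$ is a nonzero differential operator of finite order on $M^\vee$.

Let $k\ge0$ be maximal such that, for some homogeneous $g_1,\dots,g_k\in M^\vee$ regarded as multiplication operators,
\[
[\cdots[u^\vee,g_1],\dots,g_k]=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}g_{I^c}\,u^\vee g_I\neq0,
\qquad g_I=\prod_{i\in I}g_i .
\]
By maximality, this operator commutes with all multiplications. It is therefore multiplication by a nonzero element, and so it is injective. It follows that $h\mapsto(u^\vee(g_Ih))_I$ is injective too.

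Let $e$ be the sum of the weights of the $g_i$. For $h$ of weight at most $N$, each of the $2^k$ components lies in $u^\vee(M^\vee_{\le N+e})$. This space has dimension $\dim(uM)_{\le N+e}$.
\end{proof}

\section{The upper bound and proofs of the main theorems}\label{proofs}

\subsection{Counting multiple zeta values}
Let $U=\cA^\vee$, and let $D^rU$ be the annihilator of $D_{r-1}\cA$. We use the following facts.
\begin{itemize}
\item The algebra $U$ is the free associative algebra on Lie elements $\sigma_{2a+1}\in D^1U$ of weight $2a+1$, for $a\ge1$ \cite{B12}. We normalize $\sigma_{2a+1}$ to have depth one part $\mathrm{ad}(e_0)^{2a}e_1$, and identify $T(V)$ with $U$ by $x^{2a}\mapsto\sigma_{2a+1}$.
\item We have $D^iU\cdot D^jU\subset D^{i+j}U$ \cite{B21}.
\item We have $S\subset D^4U$. The vanishing in depth two is the relation of Ihara--Takao and Schneps, and the vanishing in depth three follows from the parity theorem; see \cite{B21}.
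\end{itemize}

\begin{proposition}\label{count}
If $J_A$ is injective in depth at most $r$, then \eqref{bounds} holds for this $r$ and all $N$.
\end{proposition}

\begin{proof}
By \eqref{hilb},
\begin{equation}\label{congr}
H_A\equiv(1-\bO t+\bS t^2)^{-1}\pmod{t^{r+1}} .
\end{equation}
Since $A\cdot1$ is a quotient of $A$, this gives $\rank C_{N,r}\le c_{N,r}$.

Let $Y\subset T(V)$ be a bigraded complement of the ideal $(S)$, so that $H_Y=H_A$. From $T(V)=Y+T(V)\,S\,T(V)$, induction on the length of tensors gives
\[
T(V)=\sum_{j\ge0}Y(SY)^j .
\]
A product $y_0P_1y_1\cdots P_jy_j$, with $y_i\in Y_{n_i}$ and $P_i\in S$, lies in $D^dU$ for $d=4j+\sum n_i$. Hence $U/D^{r+1}U=(D_r\cA)^\vee$ is spanned by those products of homogeneous basis elements for which $d\le r$. Counted by weight and by $d$, such products have the generating series
\[
\frac{H_A}{1-\bS t^4H_A}.
\]
By \eqref{congr}, this is congruent to $\sum b_{N,d}s^Nt^d$ modulo $t^{r+1}$.
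\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Suppose that $J_A$ is not injective on $S\otimes A_n$ for some $n\le r-2$. Apply Proposition \ref{transport} with $Q=M$ and $Q'=\Q\cdot1$. It gives a nonzero element of $\ker J_M$ in $S\otimes M_j$ with $j\le n$. By Lemma \ref{identify}, $\tau_{j+2}$ is not injective, contrary to the hypothesis. Thus Proposition \ref{count} applies.

(2) Suppose that $J_A$ is not injective. Apply Proposition \ref{transport} with $Q=Q'=M$, and write $z'=\sum P_j\otimes u_j$ with linearly independent homogeneous $P_j$ and homogeneous $u_j$. We may assume that $u_1M\ne0$. Let $w$ be the weight of $P_1$. Taking the coefficient of $P_1$ maps $z'M\subset\ker J_M$ onto $u_1M$ and lowers the weight by $w$. Lemmas \ref{identify} and \ref{density} give
\[
\kappa(N+e+w)\ge\dim(u_1M)_{\le N+e}\ge2^{-k}\mu(N).
\]
The generating series of $M$ by weight is $(1-s^2)/(1-s^2-s^3)$. So $\mu(N)$ is asymptotic to a positive constant times $\rho^N$, where $\rho$ is the real root of $\rho^3=\rho+1$. Hence
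\[
\liminf_{N\to\infty}\frac{\kappa(N)}{\mu(N)}\ge2^{-k}\rho^{-e-w}>0,
\]
contrary to the hypothesis. Therefore $J_A$ is injective, and the assertions follow from \eqref{koszul} and Proposition \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $y\in S\otimes M_j$, with $j\le2$, satisfy $J_M(y)=0$. Put $F=A\otimes W$, and lift $y$ to $\widetilde y\in S\otimes F_j$ by Lemma \ref{free}. By part (2) of that lemma, $J_F(\widetilde y)$ lies in $V\otimes\mathfrak k_3\otimes1$. It is also killed by the action map $V\otimes F\to F$, since \eqref{koszul} is a complex.

The multiplication map $\g_1\otimes\g_3\to A$ is injective by the PBW theorem, so $J_F(\widetilde y)=0$. Since $F$ is free, Proposition \ref{Afour} gives $\widetilde y=0$. Thus $y=0$, and Lemma \ref{identify} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
By Lemma \ref{identify}, Conjecture \ref{Tconj} says that
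\begin{equation}\label{exact}
0\longrightarrow S\otimes M\xrightarrow{\ J_M\ }V\otimes M\longrightarrow M
\end{equation}
is exact.

Assume this. Then $A$ is Koszul by Theorem \ref{main} (2), and $H_A=\sum c_{N,r}s^Nt^r$ by \eqref{hilb}. By \eqref{koszul}, exactness in the middle of \eqref{exact} means that $\Tor_1^A(\Q,M)=0$. Hence the graded module $M$ is free, with a basis containing $1$. So $A\cdot1\cong A$, which gives Conjecture \ref{BKconj} (b).

Conversely, suppose that $A$ is Koszul and that Conjecture \ref{BKconj} (b) holds. Then $J_A$ is injective, and $A$ and $A\cdot1$ have the same Hilbert series. Hence $A\to M$ is injective, and $\mathfrak k=0$. By Lemma \ref{free} (1), $M$ is free. Tensoring the resolution \eqref{koszul} with $M$ shows that \eqref{exact} is exact.
\end{proof}

\appendix
\section{Depth three by counting signs}

Goncharov's approach to Proposition \ref{three} uses the cohomology of $\GL_3(\Z)$. We give an elementary proof, modelled on the counting of signs in Cauchy's rigidity theorem.

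For a cusp form $f$ of level one and weight $2m+2$ with real Fourier coefficients, put
\[
I_f(t)=\int_0^\infty f(iy)y^t\,dy,\qquad t\in\R .
\]
Then $I_f(2m-t)=(-1)^{m+1}I_f(t)$. By the Eichler--Shimura isomorphism \cite{KZ}, each element of $S\otimes\R$ of degree $2m$ has the form
\begin{equation}\label{ES}
\sum_{a=1}^{m-1}(-1)^a\binom{2m}{2a}I_f(2a)\,x_1^{2m-2a}x_2^{2a}
\end{equation}
for a unique such $f$.

\begin{lemma}\label{zeros}
If $f\neq0$, then $I_f$ has at most $(m-5)/3$ distinct real zeros.
\end{lemma}

\begin{proof}
The space of cusp forms has dimension $d=\lfloor(m-1)/2\rfloor-\lfloor m/3\rfloor$. Lam \cite[Section 4]{Lam} proved that the functionals $f\mapsto I_f(t)$ at any $d$ distinct real points $t>m$ are linearly independent, and that $t=m$ may be included when $m$ is odd. By the functional equation, $I_f$ has at most $2d-2$ real zeros if $m$ is odd, and at most $2d-1$ if $m$ is even. In both cases the bound equals $m-3-2\lfloor m/3\rfloor$, which is at most $(m-5)/3$.
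\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
Suppose that
\[
F=\sum_{\substack{a+b+c=n\\ a,b,c\ge1}}F(a,b,c)\,x_1^{2a}x_2^{2b}x_3^{2c}
\]
is a nonzero element of the intersection. It is alternating, so it lies in $S$ with respect to each of the three pairs of variables.

View the indices $(a,b,c)$ as a triangular array of points. A \emph{row} consists of the points at which one coordinate has a given value, and an \emph{edge} joins two consecutive points of a row. If the other two coordinates have sum $m$, the row has $m-2$ edges. Call a row, and each of its edges, \emph{live} if $F$ does not vanish identically on the row.

On a live row, the values of $F$ are the coefficients in \eqref{ES} for some $f\ne0$. Regard $a\mapsto I_f(2a)$ as a continuous function on the segment spanned by the row. Define the \emph{mass} of a live edge as the number of zeros of this function in its interior, plus half the number of zeros at its ends. Other edges have mass zero. By Lemma \ref{zeros}, the total mass is at most $\sum(m-5)/3$, where the sum runs over the live rows.

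Every edge is a side of exactly one triangle
\[
\{(a+1,b,c),\ (a,b+1,c),\ (a,b,c+1)\},\qquad a,b,c\ge1,\quad a+b+c=n-1 .
\]
If such a triangle has a live side, then its sides have total mass at least one. There are three cases.
\begin{itemize}
\item If $F$ vanishes at no vertex, it has the same sign at two of them. The side joining them is live, and it contains a zero because of the factor $(-1)^a$ in \eqref{ES}.
\item If $F$ vanishes at one or two vertices, then two sides join a zero value to a nonzero value. Both are live and have mass at least $1/2$.
\item If $F$ vanishes at all three vertices, each live side has mass at least one.
\end{itemize}
The total mass is therefore at least one third of the number of live edges, that is, at least $\sum(m-2)/3$. Since there is a live row, this contradicts the upper bound.
\end{proof}

\end{document}
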